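# Simplicial sets over a nerve: a short proof using coslices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Costenoble's theorem that simplicial sets over the nerve of a small category form a model category Quillen equivalent to simplicial presheaves. The proof includes the identification of the fibrant objects and uses only classical simplicial homotopy theory. One pullback square of coslices replaces the theory of right anodyne maps on which earlier proofs depend. We also show that one clause of the original statement, the description of fibrations with arbitrary target, is false for every non-discrete category.

## 1. Introduction

Let $\mathcal S$ be the category of simplicial sets, $\mathcal O$ a small category, and $B=N\mathcal O$. Write $\mathcal O\text{-}\mathcal S$ and $\mathcal O\text{-}\mathrm{Cat}$ for the categories of contravariant diagrams, with objectwise weak equivalences. The functor

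$$F\colon \mathcal S/B\to\mathcal O\text{-}\mathcal S,\qquad FX(b)=X\times_B N(b/\mathcal O),$$

has a right adjoint $E$. Call $f$ an *$F$-equivalence* if $Ff$ is an objectwise weak equivalence. These are Latch's weak fibre homotopy equivalences.

For categories over $\mathcal O$, put $F\phi(b)=b/\phi$, so that $NF=FN$. Here the right adjoint $E$ is the Grothendieck construction, and weak equivalences are defined by taking nerves.

A *right fibration* is a map with the right lifting property for the *right horns* $\Lambda^n_k\subset\Delta^n$, $0<k\le n$. Call a map over $B$ a *horn fibration* if it is a right fibration and induces a Kan fibration on the fibres over each vertex of $B$. Fix an infinite cardinal $\kappa$ at least as large as the number of arrows of $\mathcal O$.

**Theorem.**

**(a)** $\mathcal S/B$ has a cofibrantly generated simplicial model structure whose cofibrations are the monomorphisms and whose weak equivalences are the $F$-equivalences. The cofibrations are generated by the inclusions $\partial\Delta^n\subset\Delta^n$ over $B$. The acyclic cofibrations are generated by those whose target has at most $\kappa$ simplices.

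**(b)** $(F,E)$ is a simplicial Quillen equivalence with the projective model structure on $\mathcal O\text{-}\mathcal S$. Its unit and counit are weak equivalences at every object.

**(c)** Every fibration is a horn fibration. The fibrant objects are the right fibrations $Y\to B$. For maps with fibrant target, fibrations, horn fibrations and right fibrations coincide.

**(d)** All four functors in the square below, and both functors $E$, induce equivalences of homotopy categories.

$$\begin{array}{ccc}
\mathrm{Cat}/\mathcal O&\xrightarrow{\ F\ }&\mathcal O\text{-}\mathrm{Cat}\\
{\scriptstyle N}\downarrow&&\downarrow{\scriptstyle N}\\
\mathcal S/B&\xrightarrow{\ F\ }&\mathcal O\text{-}\mathcal S
\end{array}$$

This is Costenoble's result [C, Theorems 3.6, 5.2, 5.3 and Corollary 3.7], with one necessary correction. He asserts that the horn fibrations are the fibrations for *all* targets, or equivalently that a certain set of horns generates the acyclic cofibrations. For discrete $\mathcal O$ this is immediate, since $F$ then just lists the fibres. Section 6 shows that it is false for every other $\mathcal O$. Our cofibrations and weak equivalences, which determine the model structure, are exactly his.

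### Previous proofs

Costenoble's argument rests on [C, §4]. That section treats pushout-products and cones of right anodyne maps, proves that a right fibration with contractible fibres is a trivial fibration, and compares fibres with comma objects.

The model structure is now known as Joyal's contravariant model structure [J]. It has streamlined constructions by Cisinski [Ci, §4.1] and Nguyen [N1]. The detection of its weak equivalences by comma objects is due to Joyal. Stevenson [S, §2] proves it from the base change theorems for left and right fibrations and the fibrewise criterion for equivalences. Lurie [L, §3.2.5] obtains the Quillen equivalence using his general straightening machinery.

The simplest proof I know is that of Heuts and Moerdijk [HM, Theorem C]. They take as given Joyal's model structure, its fibrant objects and the fibrations between them, and the pushout-product theorem for anodyne maps of one variance. They then introduce a second left Quillen functor $h_!$, compare $Fh_!$ with the identity by skeletal induction, and compare $h_!F$ with the identity through a third functor. The later proofs [HHR, N2] cover cartesian fibrations as well, and also start from the model structure and its base change theory. Several of these works allow more general bases than nerves, which we do not consider.

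### What is new

The new step is the proof of Proposition 5. It passes directly from comma objects to a lifting property, without looking at fibres. As a result, the whole Theorem is proved without:

- any prior knowledge of the contravariant model structure;
- pushout-product or base change theorems for right anodyne maps;
- the theorem that a right fibration over a Kan complex is a Kan fibration;
- the contractible-fibres lemma or the fibrewise criterion for equivalences;
- a second adjunction.

I have not found this argument, or the correction in Section 6, in the literature.

The other ingredients are known, and all are proved below. Lemmas 1 and 2 are versions of [C, Lemma 2.2 and Proposition 3.5], the second of which Costenoble credits to Fritsch and Golasiński. Section 3 uses the cardinality argument of Bousfield and Smith [Bo, Be]. The horn shift in Lemma 4 appears in the proof of [C, Theorem 4.7] and in [K].

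### Classical facts used

A *trivial fibration* is a map with the right lifting property for all $\partial\Delta^n\subset\Delta^n$. Besides the small object and retract arguments, we use the following.

1. The Kan–Quillen model structure on $\mathcal S$ is simplicial. It is right proper: the pullback of a weak equivalence along a Kan fibration is a weak equivalence [Hi, 13.1.13]. Homotopy groups and $\pi_0$ commute with filtered colimits.
2. The projective model structure on $\mathcal O\text{-}\mathcal S$ exists, with generating cofibrations $\mathcal O(-,c)\times(\partial\Delta^n\subset\Delta^n)$ [Hi, 11.6.1].
3. *Recognition theorem* [Ho, 2.1.19]. In a presheaf category, let $W$ be a class of maps containing the identities and closed under retracts and two-out-of-three. Let $I,J$ be sets of maps with $J\text{-cell}\subset W\cap I\text{-cof}$ and $I\text{-inj}=W\cap J\text{-inj}$. Then $I$ and $J$ generate a model structure with weak equivalences $W$.
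4. For (d) only: the last-vertex map $N(\Delta/K)\to K$ is a natural weak equivalence, where $\Delta/K$ is the category of simplices of $K$ [Hi, 18.9.3].

## 2. The adjunction

For $p\colon X\to Y$ over $B$ we have

$$FX(b)=X\times_Y FY(b).\tag{1}$$

So $X\mapsto FX(b)$ preserves monomorphisms and trivial fibrations. Being a pullback functor, it also preserves colimits and commutes with $-\times K$ for $K\in\mathcal S$.

Regard a functor $\sigma\colon[n]\to\mathcal O$ as an object $\Delta^n\to B$. Then

$$F\sigma(b)_m=\{(g,\alpha)\mid \alpha\colon[m]\to[n],\ g\colon b\to\sigma(\alpha(0))\}.$$

An $n$-simplex of $E\psi$ over $\sigma$ is a map $F\sigma\to\psi$. If $\sigma$ is constant at $c$, then $F\sigma=\mathcal O(-,c)\times\Delta^n$. A natural transformation $\theta\colon\rho\Rightarrow\sigma$ induces a map

$$\theta_*\colon F\rho\to F\sigma,\qquad (g,\alpha)\mapsto(\theta_{\alpha(0)}\,g,\alpha),$$

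compatibly with restriction along maps $[m]\to[n]$.

**Lemma 1.** *$F$ sends monomorphisms to projective cofibrations. Every right horn over $B$ is an $F$-equivalence.*

*Proof.* Let $A\subset\Delta^n$ be the boundary or a right horn, lying over $B$ by $\sigma$. Let $\theta$ be the transformation from the constant functor at $\sigma(0)$ to $\sigma$ with $\theta_0=\mathrm{id}$. It gives a square

$$\begin{array}{ccc}
\mathcal O(-,\sigma(0))\times A&\longrightarrow&FA\\
\downarrow&&\downarrow\\
\mathcal O(-,\sigma(0))\times\Delta^n&\xrightarrow{\ \theta_*\ }&F\sigma.
\end{array}$$

Every simplex $\alpha$ of $\Delta^n$ outside $A$ has $\alpha(0)=0$. So $\theta_*$ is a bijection between the complements of the vertical inclusions, and the square is a pushout. Both claims follow, since monomorphisms are built from boundary inclusions. ∎

**Lemma 2.** *The counit $\varepsilon\colon FE\psi(b)\to\psi(b)$ is a weak equivalence for all $\psi$ and $b$.*

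*Proof.* Use a bar for projection from $b/\mathcal O$ to $\mathcal O$. An $n$-simplex of $FE\psi(b)$ is a pair $(\omega,t)$ with $\omega\colon[n]\to b/\mathcal O$ and $t\colon F\bar\omega\to\psi$. The counit sends it to $t_b(\omega(0),\mathrm{id}_{[n]})$. Let $S$ be the simplicial subset where $\omega$ is constant at $1_b$. By Yoneda, $\varepsilon$ maps $S$ isomorphically onto $\psi(b)$.

For $u\colon[n]\to[1]$, form $\omega^u$ from $\omega$ by replacing $\omega(i)$ with $1_b$ whenever $u(i)=0$. Since $1_b$ is initial, $\omega^u$ is a functor, and there is a unique $\theta^u\colon\omega^u\Rightarrow\omega$ that is the identity wherever $u(i)=1$. The formula

$$\big((\omega,t),u\big)\longmapsto\big(\omega^u,\ t\circ\bar\theta^u_*\big)$$

commutes with simplicial operators, so it defines a homotopy $FE\psi(b)\times\Delta^1\to FE\psi(b)$. This homotopy fixes $S$, lands in $S$ at $u=0$, and is the identity at $u=1$. Thus $S$ is a deformation retract, and $\varepsilon$ is a weak equivalence. ∎

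## 3. Proof of (a) and (b)

Call a simplicial set *small* if it has at most $\kappa$ simplices. A *small part* of $p\colon X\to Y$ is a restriction $X'\to Y'$ of $p$ to small simplicial subsets.

**Lemma 3.** *Every small part $p_0$ of an $F$-equivalence $p$ lies in a small part that is an $F$-equivalence.*

*Proof.* Given a small part $p_i$, consider the maps induced by $Fp_i(b)$ on $\pi_0$ and on all homotopy groups, for all $b$ and all base vertices. A *defect* is an element missed by one of these maps, or a pair of distinct elements with the same image. There are at most $\kappa$ defects.

Each defect disappears in $p$: the element is hit, or the pair becomes equal. Since $F$ and $\pi_n$ commute with filtered colimits, it already disappears after adjoining finitely many nondegenerate simplices to $p_i$. Adjoining these for all defects gives a small part $p_{i+1}$. The union of $p_0\subset p_1\subset\cdots$ is small. It has no defects, because any defect would come from a finite stage. ∎

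**Proof of (a).** Let $W$ be the class of $F$-equivalences. It is closed under retracts and two-out-of-three. Let $I$ be the set of boundary inclusions over $B$, so that $I$-cof consists of the monomorphisms and $I$-inj of the trivial fibrations. Let $J$ be a set of representatives for the monomorphisms in $W$ with small target.

Each functor $X\mapsto FX(b)$ preserves colimits and sends $J$ to acyclic cofibrations, so $J\text{-cell}\subset W\cap I\text{-cof}$. It also preserves trivial fibrations, so $I\text{-inj}\subset W\cap J\text{-inj}$.

Conversely, let $p\colon X\to Y$ be in $W\cap J\text{-inj}$, and take a lifting problem from $\partial\Delta^n\subset\Delta^n$ to $p$. By Lemma 3 it factors through a small part $X'\to Y'$ in $W$. Put $Q=X'\sqcup_{\partial\Delta^n}\Delta^n$, and factor $Q\to Y'$ through its mapping cylinder:

$$Q\hookrightarrow M\to Y'.$$

The object $M$ is small, and $M\to Y'$ is in $W$ because $F$ preserves mapping cylinders. By two-out-of-three, $X'\hookrightarrow M$ is isomorphic to a map in $J$. So $X'\subset X$ extends to a map $M\to X$ over $Y$, and $\Delta^n\to Q\to M\to X$ solves the problem.

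The recognition theorem now gives the model structure. It is simplicial for the usual tensor $X\otimes K=X\times K$. Indeed, $X\mapsto FX(b)$ preserves tensors and pushouts, so the pushout-product axiom is inherited from $\mathcal S$. ∎

**Proof of (b).** The functor $F$ preserves tensors and weak equivalences, and it preserves cofibrations by Lemma 1. The adjoint of $f\colon X\to E\psi$ is $\varepsilon\circ Ff$. By Lemma 2, this is a weak equivalence exactly when $f$ is. So $(F,E)$ is a simplicial Quillen equivalence. The unit is adjoint to an identity map, so it too is a weak equivalence. ∎

## 4. Coslices and the proof of (c)

For a vertex $x$ of any simplicial set $X$, the *coslice* $X_{x/}$ has as $n$-simplices the maps $z\colon\Delta^{n+1}\to X$ with $z(0)=x$. Simplicial operators act on the last $n+1$ vertices. Omitting the vertex $0$ gives a map $X_{x/}\to X$.

Every coslice is contractible. A contraction sends $z$ and $u\colon[n]\to[1]$ to $z\circ c_u$, where $c_u\colon[n+1]\to[n+1]$ is given by $c_u(0)=0$ and $c_u(i+1)=u(i)\cdot(i+1)$.

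A map $p\colon X\to Y$ induces maps

$$p_x\colon X_{x/}\longrightarrow X\times_Y Y_{p(x)/}.$$

**Lemma 4.**

*(i) If $p$ is a right fibration, then every $p_x$ is a Kan fibration.*

*(ii) If $p$ is surjective on vertices and every $p_x$ is a trivial fibration, then $p$ is a trivial fibration.*

*Proof.* Identify $\Delta^n$ with the face of $\Delta^{n+1}$ opposite $0$. For $A\subset\Delta^n$, let $A^+\subset\Delta^{n+1}$ be the union of that face and the cone on $A$ with apex $0$. By definition, a lifting problem from $A\subset\Delta^n$ to $p_x$ is the same as one from $A^+\subset\Delta^{n+1}$ to $p$ that sends $0$ to $x$. The solutions also correspond. Now observe that

$$(\Lambda^n_k)^+=\Lambda^{n+1}_{k+1}\quad(0\le k\le n),\qquad(\partial\Delta^n)^+=\partial\Delta^{n+1}.\qquad∎$$

**Proposition 5.** *Let $p\colon X\to Y$ and $q\colon Y\to B$ be right fibrations. If $p$ is an $F$-equivalence, then it is a trivial fibration.*

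*Proof.* Let $y$ be a vertex of $Y$ and put $b=q(y)$. Since $B_{b/}=N(b/\mathcal O)$, the target of $q_y$ is $FY(b)$. By (1) there is a pullback square

$$\begin{array}{ccc}
X\times_Y Y_{y/}&\longrightarrow&FX(b)\\
\downarrow&&\downarrow{\scriptstyle\simeq}\\
Y_{y/}&\xrightarrow{\ q_y\ }&FY(b).
\end{array}$$

The bottom map is a Kan fibration by Lemma 4(i). By right properness, the left map is a weak equivalence. Hence $X\times_Y Y_{y/}$ is weakly contractible.

In particular it has a vertex, which consists of a vertex $x'$ of $X$ and an edge $y\to p(x')$. Lifting this edge using $\Lambda^1_1\subset\Delta^1$ gives a vertex over $y$. So $p$ is surjective on vertices.

For every vertex $x$ over $y$, the map $p_x\colon X_{x/}\to X\times_Y Y_{y/}$ is a Kan fibration by Lemma 4(i). Its source and target are weakly contractible, so it is a trivial fibration. Apply Lemma 4(ii). ∎

**Proof of (c).** Right horns are acyclic cofibrations by Lemma 1. So is any horn $\Lambda^n_k\subset\Delta^n$ with $\Delta^n\to B$ constant at a vertex $c$, since $F$ just multiplies it by $\mathcal O(-,c)$. Hence every fibration is a horn fibration, and in particular a right fibration.

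Conversely, let $p\colon X\to Y$ and $Y\to B$ be right fibrations. Factor $p$ as an acyclic cofibration $X\to Z$ followed by a fibration $f$. Then factor $X\to Z$ by the small object argument for right horns:

$$X\xrightarrow{\ j\ }Z'\xrightarrow{\ r\ }Z\xrightarrow{\ f\ }Y.$$

Here $j$ is built from right horns and $r$ is a right fibration. By two-out-of-three, $r$ is an $F$-equivalence. The map $Z\to B$ is a composite of right fibrations, so Proposition 5 shows that $r$ is a trivial fibration. Thus $fr$ is a fibration.

Since $p$ has the right lifting property for $j$, it is a retract of $fr$, and hence a fibration. The case $Y=B$ identifies the fibrant objects, and the general case then gives the last assertion of (c). ∎

The fibrewise criterion, an input to other treatments, now follows.

**Corollary 6.** *If $X\to B$ is a right fibration, the inclusion of the fibre $X_b\to FX(b)$ is a weak equivalence. So a map between right fibrations over $B$ is an $F$-equivalence exactly when it is a weak equivalence on every fibre.*

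*Proof.* Choose a fibrant replacement $FX\to\psi$. Its adjoint $X\to E\psi$ is a weak equivalence between fibrant and cofibrant objects, hence a simplicial homotopy equivalence over $B$. On fibres it is the composite $X_b\to FX(b)\to\psi(b)$. Apply two-out-of-three. ∎

## 5. Proof of (d)

Suppose two functors in opposite directions preserve weak equivalences, and their composites are joined to the identities by natural weak equivalences. Then they induce inverse equivalences of homotopy categories. We apply this three times.

First, it applies to the simplicial pair $(F,E)$ by (b). The functor $E$ preserves weak equivalences by Lemma 2 and naturality of $\varepsilon$.

Second, let $\psi$ be a diagram of categories and $\sigma\colon[n]\to\mathcal O$. The nerve is fully faithful and commutes with $F$. So an $n$-simplex of $EN\psi$ over $\sigma$ is a natural family of functors $b/\sigma\to\psi(b)$. Such a family amounts to objects $x_i\in\psi(\sigma(i))$ and arrows $x_{i-1}\to\sigma(i-1\to i)^*x_i$. This is an $n$-simplex over $\sigma$ in the nerve of the Grothendieck construction. Thus $EN\cong NE$, and the categorical adjunction is the restriction of the simplicial one to nerves. Its functors therefore preserve weak equivalences, and its unit and counit are weak equivalences.

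Third, the last-vertex map for $K=NC$ is the nerve of a natural functor $\Delta/NC\to C$. So the principle applies to $N\colon\mathcal O\text{-}\mathrm{Cat}\to\mathcal O\text{-}\mathcal S$ and the objectwise functor $K\mapsto\Delta/K$.

The remaining functor $N$ induces an equivalence because the square commutes. All four homotopy categories are locally small, being equivalent to that of a model category. This completes the proof of the Theorem. ∎

## 6. The fibrancy hypothesis in (c) is necessary

This section is not used above. Step (6) in the proof of [C, Theorem 5.2] applies [C, Proposition 4.12] to structure maps $X\to B$ and $Y\to B$ that need not be right fibrations. The conclusion of that step fails.

Here is the quickest example. Let $\Delta^1\to B$ be a non-identity isomorphism with source $a$, and let $p$ be the inclusion $\{0\}\subset\Delta^1$. Every right horn contains the last vertex of its simplex, so $p$ is a right fibration. All fibres over vertices of $B$ are discrete, so $p$ is a horn fibration. Also $Fp\cong\mathcal O(-,a)\times p$, so $p$ is an acyclic cofibration. If it were a fibration, it would lift against itself and be an isomorphism.

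In general we have the following.

**Proposition 7.** *If $\mathcal O$ has a non-identity arrow $g\colon a\to c$, then some horn fibration is not a fibration. If $g$ is not invertible, then no set of horn inclusions over $B$ generates the acyclic cofibrations.*

*Proof.* Let $K$ be a triangulated trefoil knot exterior with ordered vertices, and let the subcomplex $A\subset K$ be a meridian. Then $A\to K$ is a homology isomorphism, and the image $H$ of $\pi_1A$ is a proper subgroup that normally generates $\pi_1K$.

Let $X$ be the cone on $A$ with last vertex $v$, and put $Y=K\sqcup_AX$. Then $Y$ is simply connected and acyclic, so both $X$ and $Y$ are weakly contractible. Place them over $B$ by $Y\to\Delta^1\xrightarrow{g}B$, sending $K$ to $0$ and $v$ to $1$.

For $T=X$ or $Y$, the simplicial set $FT(b)$ is obtained from the set $\mathcal O(b,c)$ by attaching one copy of $T$ for each $h\in\mathcal O(b,a)$, with $v$ glued to $gh$. So $\mathcal O(b,c)\to FT(b)$ is a weak equivalence in both cases. Hence $X\subset Y$ is an acyclic cofibration.

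Let $\widetilde K\to K$ be the connected covering associated with $H$. Lift $A$ to it, and form

$$p\colon Z=\widetilde K\sqcup_AX\longrightarrow Y.$$

This map has a section over $X$. It has none over $Y$, because $H$ is proper. So $p$ is not a fibration.

Now consider a lifting problem given by a horn $e\colon\Lambda\to Z$ and a simplex $y\colon\Delta^n\to Y$. If $y$ lies in $K$, there is a solution because coverings are Kan fibrations. Otherwise $y(n)=v$. Since $p$ is bijective on simplices having $v$ as a vertex, $y$ has a unique lift $z$. For the same reason, $z$ agrees with $e$ on all simplices of $\Lambda$ outside $\Lambda'=\Lambda\cap y^{-1}(K)$.

Unless $\Lambda=\Lambda^1_0$, the horn is connected and contains the vertex $n$. Each component of $\Lambda'$ then has a vertex on an edge of $\Lambda$ outside $\Lambda'$. The maps $z$ and $e$ agree at that vertex, and hence on the whole component by uniqueness of lifts to a covering. So $z$ is a solution.

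Thus $p$ lifts against every horn over $B$, except possibly $\Lambda^1_0\subset\Delta^1$ over $g$. In particular, $p$ is a horn fibration. Applying $\pi_0F$ to the exceptional horn gives $g_*\colon\mathcal O(-,a)\to\mathcal O(-,c)$. If $g$ is not invertible, that horn is therefore not an $F$-equivalence. In that case $p$ lifts against every acyclic horn inclusion without being a fibration. ∎
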